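\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}

\title{Singularity methods for singlevalued solutions\\ of differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a wide class of autonomous ordinary differential equations, every solution meromorphic on $\C$ is known to be elliptic or degenerate elliptic. We prove, at any order, the same conclusion for all singlevalued solutions whose singular set has a small Hausdorff dimension. We then show that this restriction cannot be removed. For the Kuramoto-Sivashinsky equations of large odd order, the unique Laurent series sums, on an open set of parameters, to a singlevalued function with a natural boundary. Their small periodic waves are also singlevalued and not meromorphic.
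\end{abstract}

\tableofcontents

\section{Introduction}

Take an autonomous ordinary differential equation (ODE) for $u(z)$,
\begin{equation}
u^{(n)}=u^d+F(u,u',\dots,u^{(n-1)}),\qquad d\ge2,\qquad p=\frac{n}{d-1},
\label{ODE}
\end{equation}
and give $u^{(k)}$ the weight $p+k$. We assume that $F$ is a polynomial of degree less than $d$ whose monomials have weight at most $n+p$. The terms of weight $n+p$ form the \emph{simplified equation}. If $p$ is an integer and $u_0z^{-p}$, $u_0\ne0$, solves the simplified equation, its \emph{Fuchs indices} are the numbers $j$ for which $z^{j-p}$ solves the linearization of that equation.

The problem set by Conte, Ng and Wu \cite{CNW} is to find all the singlevalued solutions of such nonintegrable equations.

\begin{definition}
A solution is \emph{singlevalued} if it is holomorphic in a domain $\Omega\subset\C$ and has no analytic continuation along any path which starts in $\Omega$ and leaves it. Its \emph{singular set} is $S=\partial\Omega$. Example: for the Weierstrass function $\wp$, $S$ is a lattice.
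\end{definition}

\subsection{Meromorphic and nonmeromorphic solutions}

The method of \cite{CNW} finds the solutions meromorphic on $\C$. It rests on a criterion of Eremenko \cite{E}, developed in \cite{CN,DK}, which reads as follows \cite[Theorem 2]{CMNW}. \emph{If an autonomous algebraic ODE has only one term of top degree and finitely many Laurent series with a pole, then its solutions meromorphic on $\C$ are elliptic or degenerate elliptic} (rational in $z$ or in one exponential). The later classification of Ginzburg-Landau waves \cite{CMNW} also assumes meromorphy.

Less is known without this assumption. Guillot \cite{G} described the meromorphic vector fields on compact K\"ahler surfaces which have a Zariski dense singlevalued solution, and showed that natural boundaries do not occur on such surfaces. They do occur at order three, in the integrable equations of Halphen and Chazy \cite{Chazy}.

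For the Kuramoto-Sivashinsky (KS) equation, all nonconstant meromorphic solutions require constraints on the parameters. The last section of \cite{CNW} therefore asks for the sum of the Laurent series at generic parameters. Relying on Pad\'e approximants \cite{YCM}, it suggests a singlevalued function with isolated essential singularities. For the Swift-Hohenberg equation, a natural boundary is mentioned as a possibility in \cite[Remark 4]{CNWong}.

\subsection{Results}

The first result replaces meromorphy by a much weaker assumption.

\begin{theorem}\label{T1}
Assume that \eqref{ODE} has no positive integer Fuchs index. There is $h_0>0$, depending only on the equation, such that every singlevalued solution whose singular set has Hausdorff dimension less than $h_0$ is elliptic or degenerate elliptic.
\end{theorem}

This covers all singular sets which are countable or of zero capacity. The second result concerns the KS equation of odd order $n$,
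\begin{equation}
u^{(n)}=u^2+\sum_{k=1}^{n-1}b_ku^{(k)}+A,
\label{KS}
\end{equation}
which for $n=3$ is the travelling wave equation of \cite{CNW}, up to a scaling of $u$. With the notation $(a)_k=a(a+1)\cdots(a+k-1)$, its Fuchs indices are the roots of
\begin{equation}
P(j)=2(n)_n-(n-j)_n .
\label{indicial}
\end{equation}
For $j<n$, $P'(j)>0$, and $P(-1)=0$. For $n\le j\le2n-1$ one has $|(n-j)_n|<n^n\le(n)_n$, and for larger $j$ one has $(n-j)_n<0$. All the indices other than $-1$ are therefore nonreal. Hence \eqref{KS} has exactly one Laurent series with a pole at the origin, and Theorem \ref{T1} applies to it.

\begin{theorem}\label{T2}
There is $n_0$ such that the following holds for every odd $n\ge n_0$.
\begin{enumerate}
\item[(a)] Let the $b_k$ stay in a bounded set and let $|A|$ be large enough. Then the sum of the Laurent series of \eqref{KS} is singlevalued. Its singular set consists of the pole and of one Jordan curve around it, which is a natural boundary.
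\item[(b)] For $b_2=\dots=b_{n-1}=0$, a family of real, odd, $2\pi$-periodic solutions bifurcates from $u=0$ at $(b_1,A)=(i^{n-1},0)$. Those of small amplitude are singlevalued. Their singular set consists of two simple periodic curves, one on each side of the real axis.
\item[(c)] For all values of $b_k$ and $A$, a nonempty open set of initial data in $\C^n$ gives singlevalued solutions whose domain is the interior of a Jordan curve.
\end{enumerate}
\end{theorem}

By (a), the singlevalued nonmeromorphic solution of codimension zero sought in \cite{CNW} does exist at high order. By (b), the meromorphic methods miss singlevalued waves which are bounded on the real line. By (c), the assumption on $S$ in Theorem \ref{T1} is needed for each of these equations.

\section{Solutions with a small singular set}

This section proves Theorem \ref{T1}. Its constants depend only on the equation. For $0<R\le1$, the rescaled function $s\mapsto R^pu(z+Rs)$ solves \eqref{ODE} with the coefficients of $F$ multiplied by nonnegative powers of $R$. This equation tends to the simplified one as $R\to0$.

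\subsection{Step 1. Growth near the singular set}

For a singlevalued solution and $z\in\Omega$, put
\[
\rho(z)=\max\Big(1,\max_{0\le k<n}|u^{(k)}(z)|^{1/(p+k)}\Big),\qquad
\delta(z)=\min(1,{\rm dist}(z,S)).
\]

\begin{lemma}\label{Lgrowth}
There is $C$ such that $1/C\le\rho(z)\delta(z)\le C$.
\end{lemma}

\begin{proof}
For $R=1/\rho(z)$ the rescaled function has initial data of modulus at most one. By Cauchy's existence theorem it is holomorphic in a fixed disc, which gives the lower bound.

The upper bound follows from Zalcman's rescaling argument \cite{Z}. Suppose that $\rho(z)\delta(z)\to\infty$ along a sequence of solutions and points. Let $z'$ maximize $(\delta(z)/2-|\zeta-z|)\rho(\zeta)$ over $|\zeta-z|\le\delta(z)/2$. Call $2N$ the maximum and put $R=1/\rho(z')$. Then $N\to\infty$, $R\to0$, and $\rho\le2\rho(z')$ for $|\zeta-z'|\le NR$. A subsequence of the functions $R^pu(z'+Rs)$ thus converges to a bounded entire solution of the simplified equation, with nonzero initial data. This limit is constant, but the only constant solution is zero.
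\end{proof}

The upper bound excludes isolated essential singularities, and the lower bound excludes poles of order less than $p$. An isolated point of $S$ is therefore a pole of order exactly $p$.

\subsection{Step 2. Two close singularities create a third one}

\begin{lemma}\label{Lgap}
There are $R_0>0$ and $0<c_0<1/8$ with the following property. If $\zeta,\zeta'\in S$ and $0<R=|\zeta-\zeta'|\le R_0$, then $S$ meets the annulus $c_0R\le|z-\zeta|\le R/8$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $R\to0$ and $c_0\to0$. The annulus lies in $\Omega$, because $\Omega$ is connected and has points near both $\zeta$ and $\zeta'$. By Lemma \ref{Lgrowth}, a subsequence of $R^pu(\zeta+Rs)$ converges in $0<|s|<1/16$ to a solution $v$ of the simplified equation, and $\max_{k<n}|v^{(k)}(s)|^{1/(p+k)}$ is comparable to $1/|s|$. As above, $v$ has a pole of order $p$.

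If $v=u_0s^{-p}+u_js^{j-p}+\cdots$ with $j\ge1$ and $u_j\ne0$, then $j$ is a Fuchs index. Hence $v=u_0s^{-p}$, which is holomorphic on $\C\setminus\{0\}$. By continuous dependence, the solutions far enough in the sequence continue along a radius from the annulus up to $\zeta'$ included. This contradicts $\zeta'\in S$.
\end{proof}

\subsection{Step 3. Dimension of the singular set}

We use the standard argument for uniformly perfect sets \cite{JV}. Suppose that $S$ contains a pair $(\zeta,\zeta')$ at distance $0<R\le R_0$. Lemma \ref{Lgap} replaces it by two pairs $(\zeta,\zeta_1)$, $(\zeta',\zeta_1')$ with lengths in $[c_0R,R/8]$, and one can iterate. All the descendants of the first pair lie within $R/7$ of $\zeta$, and those of the second within $R/7$ of $\zeta'$.

Each infinite branch of this binary tree converges to a point of $S$. Two branches which separate after $k$ generations have limits at least $\frac57c_0^kR$ apart. The uniform measure on the branches therefore gives a disc of radius $\varrho$ a mass $O(\varrho^{h_0})$, where $h_0=\log2/\log(1/c_0)$. It follows that $\dim S\ge h_0$.

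If $\dim S<h_0$, the set $S$ is thus discrete and $u$ is meromorphic on $\C$. The leading coefficient at a pole obeys a polynomial equation of degree $d$. It determines the whole Laurent series, since no Fuchs index is a positive integer. Finally $u^d$ is the only term of top degree, so Eremenko's criterion proves Theorem \ref{T1}. \qed

\section{The Kuramoto-Sivashinsky equation of high order}

\subsection{Outline of the construction}

For large $n$, a suitable lacunary series $\sum_jc_j\exp(2^j\lambda z)$ solves $u^{(n)}=u^2$ up to an error exponentially small in $n$. The square of each term is the $n$-th derivative of the next one, and the cross products are small. We show that an exact solution can follow this pattern indefinitely, provided that $\lambda$ is slightly corrected at each doubling. The proof of Theorem \ref{T2} runs as follows.
\begin{enumerate}
\item Compare solutions with lacunary series by means of a majorant.
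\item Define the admissible points, near which $u$ is close to one exponential.
\item Show that each admissible point produces another one, at which $u'/u$ has nearly doubled.
\item Iterate along a closed curve, and show that the iterates converge to a natural boundary.
\item Find a first curve for the Laurent series and for a Taylor series.
\item Find a first curve for the periodic waves.
\end{enumerate}

Two related phenomena are known on the real line. Kozlov \cite{K} and Astashova (see \cite{A}) found log-periodic blow-up for some equations $y^{(n)}=y^k$ of high order. Oscillations and dyadic peaks occur in coagulation equations with a nearly diagonal kernel \cite{HNV,BNV}, and the Laplace transform of $u^{(n)}=u^2$ resembles these equations. None of these results is used below.

From now on $n$ is large. The constants $C$, $c$ and those implied by $O$ are absolute. A quantity is \emph{negligible against} $X$ if it is $O(e^{-cn})X$. We write $D$ for the derivation and put
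\[
g=\frac{(n)_n}{n^n},\qquad \gamma_*=\Big(\frac4e\Big)^n,\qquad \eps=n^{-9},\qquad \eta=n^{-5}.
\]
Stirling's formula gives $\gamma_*/g\to\sqrt2$. After dividing $u$ and $A$ by $g$, the equation is
\begin{equation}
u^{(n)}=gu^2+\sum_{k=1}^{n-1}b_ku^{(k)}+A.
\label{KSg}
\end{equation}

\subsection{Step 1. Majorants}

For real $x<n$, define
\[
r(x)=1-\frac xn,\qquad Y=r^{-n},\qquad \hat Y=r^{1-n}.
\]
Then $Y^{(k)}=(n)_kn^{-k}r^{-n-k}$ and $Y^{(n)}=gY^2$. For $0\le k\le n$ and $1/4\le r\le3/2$, the functions $Y^{(k)}$, $Y^{(k+1)}$, $\hat Y^{(k)}$ have bounded ratios. In particular a bounded shift of $x$ changes them by a bounded factor. The map $x\mapsto(n+x)/2$ halves $r$, so
\begin{equation}
Y\Big(\frac{n+x}2\Big)=2^nY(x),\qquad \hat Y\Big(\frac{n+x}2\Big)=2^{n-1}\hat Y(x).
\label{scale}
\end{equation}
We shall use the point $x_0$ and the interval $J$, with their images under this map:
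\[
\begin{array}{llll}
x_0=-n/3 & (r=4/3), & J=[-n/6,n/6] & (5/6\le r\le7/6),\\
x_1=n/3 & (r=2/3), & J_1=[5n/12,7n/12] & (5/12\le r\le7/12).
\end{array}
\]

For $a>0$, let $e_a(x)=a^n\exp(n-an+ax)$. Then $e_1=e^x$ and $e_{2a}^{(n)}=\gamma_*e_a^2$. Put $E(y)=ye^{1-y}\le1$. For $0\le k\le n$ and $N=n+k$, a direct computation and Stirling's formula give
\begin{equation}
\frac{e_a^{(k)}}{Y^{(k)}}
=\frac{N^Ne^{-N}\,\Gamma(n)}{n^ne^{-n}\,\Gamma(N)}\,E\Big(\frac{anr}{N}\Big)^N
\le C\,E\Big(\frac{anr}{n+k}\Big)^n .
\label{peak}
\end{equation}
The sum $\sum_{j\in\mathbb Z}E(2^jy)$ is bounded in $y>0$. Therefore, in $\sum_je_{2^ja}^{(k)}$, the terms for which the argument of $E$ lies outside $(0.9,1.1)$ have a sum negligible against $Y^{(k)}$. We use \eqref{peak} in this way throughout. At most one term remains, so
\begin{equation}
\sum_je_{2^ja}^{(k)}\le CY^{(k)},\qquad \sum_{i<j}e_{2^ia}\,e_{2^ja}=O(e^{-cn})Y^2 .
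\label{cross}
\end{equation}

\begin{lemma}\label{Lcomp}
For each $B\ge1$ there is an integer $\nu$ such that the following holds for large $n$. Let $x_*$ be $x_0$ or $0$, and put $s^*=x_*+|s-x_*|$. Let $\Delta$ be a closed disc centred at $x_*$ on which $r(s^*)\ge r_1>0$. Let $M$ be holomorphic on $\Delta$, with $|M(s)|\le BY(s^*)$. Let $V$ solve, near $x_*$,
\[
V^{(n)}=\gamma V^2+G(V,\dots,V^{(n-1)}),\qquad |\gamma|\le2g,
\]
with $G$ polynomial. Assume, for some $0<\delta\le(r_1/4)^\nu$, that
\begin{enumerate}
\item $|(V-M)^{(k)}(x_*)|\le\delta Y^{(k)}(x_*)$ for $k<n$;
\item $|\gamma M^2+G(y)-M^{(n)}|\le\delta Y^{(n)}(s^*)$ at each $s\in\Delta$, whenever $|y_k-M^{(k)}(s)|\le Y^{(k)}(s^*)$ for $k<n$.
\end{enumerate}
Then $V$ is holomorphic on $\Delta$, and $|(V-M)^{(k)}(s)|\le\delta(4/r_1)^\nu Y^{(k)}(s^*)$ for $0\le k\le n$.
\end{lemma}

\begin{proof}
Choose $2^{\nu-1}\ge4B+3$ and put $Z=\delta(2/r)^\nu Y$. Since
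\[
Z^{(k)}=\delta\Big(\frac2r\Big)^\nu\frac{(n+k)_\nu}{(n)_\nu}Y^{(k)},
\]
we have $\delta Y^{(k)}<Z^{(k)}\le\delta(4/r_1)^\nu Y^{(k)}\le Y^{(k)}$ for $k\le n$. For large $n$ we also have $Z^{(n)}\ge2^{\nu-1}gYZ$.

Follow $v=V-M$ along a radius. As long as $|v^{(k)}(s)|\le Z^{(k)}(s^*)$ for all $k<n$,
\[
|v^{(n)}|\le|\gamma|\,|2M+v|\,|v|+\delta Y^{(n)}\le(4B+3)gYZ\le Z^{(n)}.
\]
The inequalities for $k<n$ are strict at $x_*$, so by integration they remain strict. Thus $V$ continues along every radius, with the stated bounds.
\end{proof}

\subsection{Step 2. Admissible points}

At a point $z$ of the Riemann surface of $u$ where $uu'\ne0$, put
\[
\lambda=\frac{u'(z)}{u(z)},\qquad \gamma=\frac{g\,u(z)}{\lambda^n},\qquad V(s)=\frac{u(z+s/\lambda)}{u(z)} .
\]
Then $V(0)=V'(0)=1$ and
\begin{equation}
V^{(n)}=\gamma V^2+G,\qquad G=\sum_kb_k\lambda^{k-n}V^{(k)}+\frac{gA}{\gamma\lambda^{2n}} .
\label{eqV}
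\end{equation}

\begin{definition}
The point $z$ is \emph{admissible} if $|\gamma|=\gamma_*$, if $V$ continues along $[x_0,n/6]$, and if
\begin{equation}
|V^{(k)}(x_0)-e^{x_0}|\le\eta\hat Y^{(k)}(x_0)\quad(k<n),\qquad
|(D-1)^2V|\le\eps Y\quad\hbox{on }J.
\label{adm}
\end{equation}
\end{definition}

The next lemma corrects the position and the frequency of an almost admissible point.

\begin{lemma}\label{Lcentre}
Let $W(s)=u(z+s/\lambda_*)/K$, where the constants obey $|gK/\lambda_*^n|=\gamma_*(1+O(\eps))$. Assume that $W$ is holomorphic within distance $2$ of $[x_0,n/6]$, and that $h=W-e^s$ satisfies
\begin{gather}
|h^{(k)}(x_0)|\le\tfrac23\eta\hat Y^{(k)}(x_0)\quad(k<n),\qquad |(D-1)^2h|\le\tfrac23\eps Y\quad\hbox{on }J,
\label{R1}\\
|h(0)|+|h'(0)|=O(n^2\eps),
\label{R2}\\
\begin{aligned}
h(s)&=O(\eta)Y(x) &&(x\in J,\ |s-x|\le2),\\
W^{(k)}(s)&=O(1)Y^{(k)}(x_0) &&(k\le n,\ |s-x_0|\le2).
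\end{aligned}
\label{R3}
\end{gather}
Then the equation $|\gamma|=\gamma_*$ at the point $z+\tau/\lambda_*$ has exactly one root $\tau\in[-1,1]$. This root is simple, and $\tau=O(n^{-6})$. The corresponding point is admissible, with $\lambda=\lambda_*(1+O(n^{-7}))$.
\end{lemma}

\begin{proof}
Put $\Lambda=W'/W$. At $z+\tau/\lambda_*$ we have $\lambda=\lambda_*\Lambda(\tau)$ and $\gamma=gK\lambda_*^{-n}W(\tau)\Lambda(\tau)^{-n}$. By \eqref{R3} and Cauchy's estimates, $\Lambda-1$ and $\Lambda'$ are $O(\eta)$ on $[-1,1]$. So $\log|\gamma/\gamma_*|$ has derivative $1+O(n\eta)$, and by \eqref{R2} its value at $0$ is $O(n^3\eps)$. This gives a unique simple root, at which
\[
\tau=O(n^3\eps),\qquad W(\tau)=1+O(n^3\eps),\qquad \vartheta:=1/\Lambda(\tau)-1=O(n^2\eps).
\]
At the new point, $V(s)=W(s')/W(\tau)$ with $s'=\tau+(1+\vartheta)s$. For $|s|\le n$ one has $s'=s+O(n^3\eps)$. Hence, by \eqref{R3},
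\begin{align*}
V^{(k)}(x_0)&=W^{(k)}(x_0)+O(n^3\eps)Y^{(k)}(x_0)\qquad(k<n),\\
W(\tau)(D-1)^2V(x)&=\big[(D-1)^2h+2\vartheta D(D-1)h+\vartheta^2W''\big](x')\\
&=(D-1)^2h(x)+O(n^3\eps\eta+n^4\eps^2)Y(x)\qquad(x\in J).
\end{align*}
Since $n^3\eps=o(\eta)$ and $n^3\eta+n^4\eps=o(1)$, \eqref{R1} implies \eqref{adm}.
\end{proof}

\subsection{Step 3. Doubling of the logarithmic derivative}

The lower order terms will be controlled by the condition
\begin{equation}
\sum_k|b_k|\,|\lambda|^{k-n}Y^{(k)}(x_0)+|A|\,|\lambda|^{-2n}\le\eta^2Y^{(n)}(x_0).
\label{small}
\end{equation}
It remains true when $|\lambda|$ increases, and when $x_0$ is replaced by any $x\in[x_0,n)$.

\begin{lemma}\label{Lstep}
Let $z$ be admissible and obey \eqref{small}. Then $u$ continues along a segment to an admissible point $\tilde z$, with
\[
\tilde z=z+t/\lambda,\qquad t=n/2+O(n^{-6})\in\mathbb R,\qquad \tilde\lambda=2\lambda(1+O(n^{-7})).
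\]
The number $t$ is the only root of $|\tilde\gamma|=\gamma_*$ in $|t-n/2|\le1/2$, and it is simple.
\end{lemma}

\begin{proof}
Let $\Delta$ be the disc $|s-x_0|\le n$, on which $1/3\le r(s^*)\le4/3$. At a complex point $s$, majorants are evaluated at $s^*$.

\emph{Comparison with a lacunary series.} Put
\begin{equation}
f_j=(\gamma/\gamma_*)^{2^j-1}e_{2^j},\qquad M=\sum_{j\ge0}f_j .
\label{model}
\end{equation}
Then $f_0=e^s$ and $f_{j+1}^{(n)}=\gamma f_j^2$, so $\gamma M^2-M^{(n)}=2\gamma\sum_{i<j}f_if_j-f_0^{(n)}$. This is negligible against $Y^{(n)}$ by \eqref{peak} and \eqref{cross}. By \eqref{peak} again, the following are negligible against $Y^{(k)}$:
\begin{equation}
\begin{array}{lll}
(M-f_0)^{(k)} & \hbox{at }x_0\hbox{ for }k\le n, & \hbox{and within distance 2 of }J\hbox{ for }k\le2,\\
(M-f_1)^{(k)} & \hbox{at }x_1\hbox{ for }k\le n, & \hbox{and within distance 2 of }J_1\hbox{ for }k\le2 .
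\end{array}
\label{others}
\end{equation}
By \eqref{small}, $G=O(\eta^2)Y^{(n)}$ whenever its arguments are $O(Y^{(k)})$. Lemma \ref{Lcomp} thus applies with $\delta=O(\eta)$. The function $v=V-M$ is holomorphic on $\Delta$, and
\begin{equation}
v^{(k)}=O(\eta)Y^{(k)}\qquad(0\le k\le n).
\label{rough}
\end{equation}
Since $\sum_{j\ge2}|f_j|$ is negligible against $Y$ on $\Delta$, equation \eqref{eqV} becomes
\[
v^{(n)}=2\gamma e^sv+\mathcal R,\qquad |\mathcal R|\le C\eta^2Y^{(n)}+Cg\,e_2Y .
\]
Let $I$ denote $n$-fold integration from $x_0$. Write
\[
v=v_0+v_1+v_2,\qquad v_1=I[2\gamma e^sv],\qquad v_2=I[\mathcal R],
\]
where $v_0$ is the Taylor polynomial of $v$ at $x_0$, of degree less than $n$. For real $x\ge x_0$ the kernel of $I$ is positive, and the Cauchy-Schwarz inequality gives
\begin{equation}
I[e_aY]\le\big(I[e_a^2]\,I[Y^2]\big)^{1/2}\le\Big(\frac{e_{2a}Y}{\gamma_*g}\Big)^{1/2}.
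\label{CS}
\end{equation}

\emph{The term $v_0$.} By \eqref{adm} and \eqref{others}, the Taylor coefficients of $v_0$ at $x_0$ are majorized by those of $(1+o(1))\eta\hat Y$. Hence
\begin{equation}
|v_0^{(k)}(x_1)|\le(1+o(1))\eta\hat Y^{(k)}(x_1)\qquad(k<n).
\label{v0}
\end{equation}
For $s^*\ge x_1$, put $y=3r(s^*)/2\le1$, so that $(s^*-x_0)/(x_1-x_0)=2-y$. Since $\deg v_0<n$,
\[
|v_0(s)|\le C(2-y)^nY(x_1)=C\big(y(2-y)\big)^nY(s^*).
\]
Within distance $1$ of $J_1$ we have $y\le0.9$, so $v_0$ is negligible against $Y$ there.

\emph{The term $v_2$.} On $\Delta$, $e_4$ is negligible against $Y$, so \eqref{CS} with $a=2$ gives $v_2=O(\eta^2)Y$. On $[x_0,x_1]$, $e_2$ is itself negligible against $Y$, so $\mathcal R=O(\eta^2)Y^{(n)}$ there. With Cauchy's estimates near $J_1$, we obtain
\begin{equation}
v_2^{(k)}(x_1)=O(\eta^2)Y^{(k)}(x_1)\quad(k<n),\qquad
(v_0+v_2)^{(k)}=O(\eta^2)Y\quad\hbox{on }J_1\quad(k\le2).
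\label{v2}
\end{equation}

\emph{The term $v_1$.} By \eqref{adm} and \eqref{others}, $v(0)$ and $v'(0)$ are $O(e^{-cn})$, and
\[
e^x|(e^{-x}v)''|=|(D-1)^2v|\le(1+o(1))\eps Y\quad\hbox{on }J.
\]
The function $e^{-x}Y=E(r)^{-n}$ increases as $x$ moves away from $0$. Two integrations therefore give $v=O(n^2\eps)Y$ on $J$. On the rest of $[x_0,2n/3]$, $e^x$ is negligible against $Y$. So $v_1^{(n)}=O(n^2\eps)Y^{(n)}$ on the whole segment, and
\begin{equation}
v_1^{(k)}=O(n^2\eps)Y^{(k)}\quad\hbox{on }[x_0,2n/3]\qquad(k\le n).
\label{v1}
\end{equation}

Now put $w=(D-2)^2v_1$. Then $w^{(n)}=2\gamma e^x(D-1)^2v$, and on the same segment
\[
|w^{(n)}|\le(2+o(1))\gamma_*\eps\,e_1Y+O(e^{-cn})Y^{(n)}.
\]
The initial values $w^{(k)}(x_0)$ vanish for $k<n-2$. For $k=n-2,n-1$ they are bounded combinations of $\gamma e^{x_0}v(x_0)$ and $\gamma e^{x_0}v'(x_0)$, hence negligible against $Y^{(k)}(x_0)$. From \eqref{CS} with $a=1$, and from $e_2\le Y$, we get
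\begin{equation}
|(D-2)^2v_1|\le\big(2\sqrt{\gamma_*/g}+o(1)\big)\eps Y=(2^{5/4}+o(1))\eps Y .
\label{contr}
\end{equation}

\emph{Rescaling.} Put $W(s)=2^{-n}(\gamma_*/\gamma)V((n+s)/2)$. This function has the form required in Lemma \ref{Lcentre}, with base point $z+n/(2\lambda)$, $\lambda_*=2\lambda$ and $|gK/\lambda_*^n|=\gamma_*$. The term $f_1$ becomes $e^s$, so
\[
h(s)=2^{-n}(\gamma_*/\gamma)\,(M-f_1+v_0+v_1+v_2)\big((n+s)/2\big).
\]
We use \eqref{scale} and \eqref{others}, together with $\eta^2=o(\eps)$ and $n^2\eps=o(\eta)$. The bounds \eqref{v0}, \eqref{v2}, \eqref{v1} give
\[
|h^{(k)}(x_0)|\le(\tfrac12+o(1))\eta\hat Y^{(k)}(x_0)\qquad(k<n),
\]
and \eqref{v2}, \eqref{contr} give
\[
|(D-1)^2h|\le(2^{-3/4}+o(1))\eps Y\quad\hbox{on }J.
\]
Since $2^{-3/4}<2/3$, this proves \eqref{R1}. Condition \eqref{R2} follows from \eqref{v2} and \eqref{v1}, and \eqref{R3} follows from \eqref{cross} and \eqref{rough}. Lemma \ref{Lcentre} concludes, with $t=(n+\tau)/2$.
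\end{proof}

\subsection{Step 4. The natural boundary}

Let $Q$ denote either $z$ or $e^z$. The second choice serves for the periodic waves.

\begin{definition}
A \emph{starting curve} is a $C^1$ path $z_0(\sigma)$, $\sigma\in\mathbb R$, of admissible points obeying \eqref{small}, such that:
\begin{enumerate}
\item the curve $\Gamma_0:\sigma\mapsto Q(z_0(\sigma))$ is $2\pi$-periodic, and $\arg Q(z_0(\sigma))=\sigma$;
\item $u$ is a holomorphic function of $Q$ on the closed ring between $\Gamma_0$ and a circle $|Q|=\varrho$, with $\varrho<\frac12\min_{\Gamma_0}|Q|$;
\item along the path, $\lambda Q/Q'=m(1+O(n^{-7}))$, where $m=1$ if $Q=e^z$, and $m\ge n^2$ is a constant if $Q=z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Lglobal}
If $u$ has a starting curve, there is a Jordan curve $\Gamma_\infty$ around the circle $|Q|=\varrho$ such that $u$ extends holomorphically to the ring between them. Moreover $u$ is unbounded along every path in this ring which tends to $\Gamma_\infty$.
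\end{lemma}

\begin{proof}
Iterating Lemma \ref{Lstep} defines admissible points $z_{j+1}(\sigma)=z_j+t_j/\lambda_j$. The roots $t_j$ are simple and unique, so each $\Gamma_j=Q(z_j)$ is a closed $C^1$ curve, along which the germ of $u$ returns to itself. Summing a geometric series gives a continuous limit $z_\infty$, and
\begin{equation}
\lambda_i(z_j-z_i)=n(1-2^{i-j})+O(n^{-6})\qquad(0\le i\le j\le\infty).
\label{drift}
\end{equation}
Put $\Gamma_\infty=Q(z_\infty)$.

\emph{Tangent vectors.} A dot denotes $d/d\sigma$. Put $\omega_j=\lambda_j\dot z_j$ and $\kappa=\lambda^{-2}d\lambda/dz$. At an admissible point $\kappa=(D-1)^2V(0)$, so $|\kappa|\le\eps$. Differentiating $|\gamma|=\gamma_*$ gives $\Re[(1-n\kappa_j)\omega_j]=0$, hence
\begin{equation}
|\Re\omega_j|\le n\eps|\omega_j| .
\label{imag}
\end{equation}
Properties 1 and 3 of the starting curve then imply $0<|\omega_0|\le2m$. Next,
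\[
\lambda_j\dot z_{j+1}=(1-t_j\kappa_j)\omega_j+\dot t_j .
\]
The left side equals $\frac12\omega_{j+1}(1+O(n^{-7}))$, so by \eqref{imag} its real part is $O(n^{-7})$ times its modulus. Since $\dot t_j$ is real, its imaginary part is $\Im\omega_j+O(n\eps)|\omega_j|$. Therefore
\begin{equation}
\omega_{j+1}=2\omega_j(1+O(n^{-7})).
\label{double}
\end{equation}

\emph{Each $\Gamma_j$, $0\le j\le\infty$, is a Jordan curve.} By \eqref{drift} with $i=0$ and property 3,
\[
\arg Q(z_j(\sigma))=\sigma+O(n^{-6}/m).
\]
A double point of $\Gamma_j$ would thus give $z_j(\sigma)=z_j(\sigma')$ with $0<\sigma'-\sigma=O(n^{-6}/m)$. Put $\ell_k=\int_\sigma^{\sigma'}|\omega_k|$, so that $0<\ell_0\le1$. By \eqref{double} there is a first index $i$ with $\ell_i>1$, and $\ell_i\le3$.

Let $k\le i$. Since $|\dot\lambda_k/\lambda_k|\le\eps|\omega_k|$, the function $\lambda_k$ is constant on $[\sigma,\sigma']$ up to a factor $1+O(\eps)$. By \eqref{imag}, $\omega_k$ is almost imaginary and $\Im\omega_k$ keeps its sign. Hence
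\[
|\lambda_k(\sigma)|\,|z_k(\sigma')-z_k(\sigma)|\ge\ell_k/2>0 .
\]
This excludes $j\le i$. For $j>i$, apply \eqref{drift} at both $\sigma$ and $\sigma'$ to get
\[
|\lambda_i(\sigma)|\,|z_j(\sigma')-z_j(\sigma)|\ge\tfrac12-O(n^{-6})>0 .
\]
So there is no double point.

\emph{Continuation inside $\Gamma_j$.} In the initial ring write $u=\phi+\psi$, with $\phi$ holomorphic on and inside $\Gamma_0$, and $\psi$ holomorphic and bounded for $|Q|>\varrho$. The segments $[z_k(\sigma),z_{k+1}(\sigma)]$, $k<j$, form a homotopy from $\Gamma_0$ to $\Gamma_j$ on the Riemann surface of $u$. By \eqref{drift}, they all project into a fixed compact subset of $|Q|>\varrho$. Thus $\Gamma_j$ surrounds the disc $|Q|\le\varrho$, and $\phi=u-\psi$ continues along the homotopy. By Cauchy's theorem,
\[
\phi_j(q)=\frac1{2\pi i}\oint_{\Gamma_j}\frac{\phi\,dQ}{Q-q}
\]
equals $\phi(q)$ for $|q|<\varrho$ and vanishes for large $|q|$. It therefore vanishes in the whole exterior of $\Gamma_j$. By the jump formula, $\phi_j$ continues $\phi$ to the closure of the interior $\Omega_j$ of $\Gamma_j$, with the values already defined on $\Gamma_j$.

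\emph{The limit.} On $\Gamma_k$ we have $|u|=(\gamma_*/g)|\lambda_k|^n$, so $\min_{\Gamma_k}|\phi_k|\to\infty$. Fix $j$, and take $k$ so large that this minimum exceeds $\max_{\overline{\Omega_j}}|\phi_j|$. A path from $0$ in $\overline{\Omega_j}$ cannot meet $\Gamma_k$, since $\phi_j=\phi_k$ up to the first meeting point. Hence $\overline{\Omega_j}\subset\Omega_k$, and $\phi$ is holomorphic in $\bigcup_j\Omega_j$.

A point of $\Gamma_\infty$ is a limit of points of the $\Gamma_k$, so it lies in no $\Omega_j$. About any other point, the winding number of $\Gamma_k$ is eventually that of $\Gamma_\infty$. The union is therefore the interior of $\Gamma_\infty$. A path which tends to $\Gamma_\infty$ crosses $\Gamma_k$ for all large $k$, so $u$ is unbounded along it.
\end{proof}

\subsection{Step 5. The Laurent series and an open set of Taylor series}

We prove parts (a) and (c) of Theorem \ref{T2}.

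\emph{A lacunary power series.} Take $m_0=n$ for (a) and $m_0=n-1$ for (c). Define
\[
m_{j+1}=2m_j+n,\qquad f_j=\alpha_j\Big(\frac zn\Big)^{m_j},\qquad
\alpha_{j+1}=(n)_n\frac{(2m_j)!}{m_{j+1}!}\,\alpha_j^2 ,
\]
so that $f_{j+1}^{(n)}=gf_j^2$. The number $\alpha_0>0$ will be chosen shortly. Put
\[
a_j=1+\frac{m_j}n=2^ja_0,\qquad B_j=\alpha_j\frac{m_j^{m_j}n^n}{(m_j+n)^{m_j+n}} .
\]
The function $\log(B_je_{a_j})$ is the tangent line of the concave function $\log f_j$ at $x=m_j/a_j$, where $r=1/a_j$. Hence $|f_j(z)|\le B_je_{a_j}(|z|)$.

With $T(m)=m!\,e^mm^{-m}$, the recurrence for $\alpha_j$ reads
\[
\beta_{j+1}=2\beta_j+\theta_j,\qquad \beta_j=\log\frac{gB_j}{\gamma_*},\qquad \theta_j=\log\frac{T(2m_j)}{T(2m_j+n)} .
\]
Stirling's formula gives $\theta_j=O(2^{-j})$. Choose $\alpha_0$ so that $\beta_0=-\sum_{i\ge0}2^{-i-1}\theta_i$. Then
\[
\beta_j=-\sum_{i\ge j}2^{j-i-1}\theta_i=O(2^{-j}),
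\]
and in particular $B_j\le C$ and $\alpha_0\le C4^n$.

Put $M=\sum_{j\ge0}f_j$. Let $w_+$ and $w_-$ solve
\[
w^{(n)}=\gamma w^2+f_0^{(n)},\qquad \gamma=g\quad\hbox{and}\quad\gamma=\big(1-(2/3)^n\big)g\quad\hbox{respectively},
\]
with the initial data of $f_0$ at $0$. Here $f_0^{(n)}$ is a constant. By \eqref{cross}, Lemma \ref{Lcomp} applies with $x_*=0$, $r_1=n^{-16}$ and $\delta=O(e^{-cn})$. So $w_\pm$ are holomorphic for $r(|z|)\ge n^{-16}$, and $(w_\pm-M)^{(k)}$ is negligible there against $Y^{(k)}(|z|)$, for $k\le n$.

\emph{Two reference solutions.} For (c), take $u=w_+$. It solves $u^{(n)}=gu^2$.

For (a), let $u$ be the Laurent series of
\[
u^{(n)}=gu^2+A_*,\qquad A_*=n^{-n}\big(n!+2(n)_n\big)\alpha_0\le C^n .
\]
Since $n$ is odd, it is $u=-(n/z)^n+\sum_{k\ge1}c_k(z/n)^{(2k-1)n}$, where $c_1=\alpha_0$ and
\[
\big(N_k+2(n)_n\big)c_k=gn^n\sum_{0<i<k}c_ic_{k-i},\qquad N_k=\frac{((2k-1)n)!}{((2k-2)n)!}\qquad(k\ge2).
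\]
For $k\ge2$ we have $2(n)_n/N_k\le(n+1)_n/(2n+1)_n\le(2/3)^n$. By induction, each $c_k$ lies between the corresponding coefficients of $w_-$ and $w_+$. The $k$-th derivative of the polar part is at most $3^{-n}Y^{(k)}(|z|)$ in modulus when $r(|z|)\le1/4$. In both cases, therefore,
\begin{equation}
u^{(k)}=M^{(k)}+O(e^{-cn})Y^{(k)}(|z|)\qquad\big(k\le n,\ n^{-16}\le r(|z|)\le\tfrac14\big).
\label{seed}
\end{equation}

\emph{Their starting curves.} Choose $l$ with $n^{15}\le2^l<2n^{15}$. Write $a=a_l$ and $m=m_l=n(a-1)$, and put
\[
W_\sigma(s)=\frac{u(e^{i\sigma}(m+s)/a)}{f_l(e^{i\sigma}m/a)} .
\]
In the notation of Lemma \ref{Lcentre}, $\lambda_*=ae^{-i\sigma}$ and $|gK/\lambda_*^n|=gB_l=\gamma_*(1+O(n^{-15}))$. Note also that $r((m+x)/a)=r(x)/a$.

Let $|s-x|\le2$, where either $x=x_0$ and $k\le n$, or $x\in J$ and $k\le2$. At $z=e^{i\sigma}(m+s)/a$ we have $(n/|z|)^n\le2$, so
\[
|f_j^{(k)}(z)|\le(m_j/|z|)^k|f_j(z)|\le Ce_{a_j}^{(k)}(|z|).
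\]
By \eqref{peak}, the terms with $j\ne l$ have a sum negligible against $Y^{(k)}(|z|)$. The term $j=l$ contributes $D^k(1+s/m)^m=e^s(1+O(n^2/m))$ to $W_\sigma^{(k)}$. With \eqref{seed}, this gives
\[
W_\sigma^{(k)}(s)=e^s+O(n^{-14})Y^{(k)}(x).
\]
The hypotheses of Lemma \ref{Lcentre} thus hold with a margin, uniformly in $\sigma$. The lemma provides admissible points $z_0(\sigma)=e^{i\sigma}(m+\tau(\sigma))/a$, at which $\lambda z_0=m(1+O(n^{-7}))$. Condition \eqref{small} holds strictly, because $|\lambda|\ge n^{15}/2$ and $A_*\le C^n$. We have a starting curve with $Q=z$.

Now fix $n$. The argument involves only a compact ring in the $z$ plane. By continuous dependence, it still gives a starting curve after a sufficiently small change of the coefficients of the equation and of the initial data.

\emph{General coefficients.} The substitution $u(z)=R^n\tilde u(Rz)$ changes $(b_k,A)$ into $(b_kR^{k-n},AR^{-2n})$. For large $R$ all these coefficients are small. The solutions whose data at $0$ are close to those of $w_+$ then have a starting curve and are holomorphic inside it. Lemma \ref{Lglobal} proves (c).

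For (a), choose $R^{2n}=A/A_*$. The constant term becomes $A_*$, and the new $b_k$ tend to zero as $|A|\to\infty$. It remains to check that the Laurent series $z^{-n}\sum u_jz^j$ depends continuously on the $b_k$. Its recurrence is
\[
P(j)u_j=g\sum_{0<i<j}u_iu_{j-i}+\sum_kb_k(j-2n+1)_k\,u_{j-n+k}+A_*\delta_{j,2n}\qquad(j\ge1),
\]
with $u_j=0$ for $j<0$. By \eqref{indicial}, $j^n/P(j)$ is bounded for $j\ge1$. For small $\varrho_0$, the recurrence is therefore a contraction on a small ball for the norm $\sum_{j\ge1}|u_j|\varrho_0^j$, uniformly for $|b_k|\le1$. So the series converges in a fixed punctured disc and is continuous in the $b_k$. For large $|A|$ its sum has a starting curve, inside which the pole is the only singularity. Lemma \ref{Lglobal} proves (a).

\subsection{Step 6. Periodic waves}

We prove part (b). Call $x$ the real variable, and put $z=ix$, $u(x)=i^nU(z)$. Equation \eqref{KSg} becomes
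\[
U^{(n)}=gU^2+\mu U'-A,\qquad \mu=i^{1-n}b_1 .
\]
We look for $U=\sum_{k\ge1}c_k\xi^k(e^{kz}-e^{-kz})$ with real $c_k$ and $0<\xi\le1$. Then $u$ is real, odd and $2\pi$-periodic. The equation holds if $A=-2g\sum c_k^2\xi^{2k}$ and
\begin{equation}
(k^n-\mu k)c_k=g\sum_{0<i<k}c_ic_{k-i}-2g\sum_{i\ge1}\xi^{2i}c_ic_{k+i}\qquad(k\ge1).
\label{modes}
\end{equation}
Fix $c_1>0$, small in terms of $n$. On the ball $\sum_{k\ge2}|c_k|\le c_1$, the equation $k=1$ defines $\mu$ close to $1$. The other equations then form a contraction of this ball, uniformly for $0\le\xi\le1$. We obtain a family of solutions, continuous in $\xi$, with $(u,\mu,A)\to(0,1,0)$ as $\xi\to0$.

The function $U$ is holomorphic for $|\Re z|<\log(1/\xi)$. As $\xi\to0$, $U(z-\log\xi)$ converges locally uniformly in $\Re z<0$ to a power series in $e^z$, which solves $w^{(n)}=gw^2+w'$. After a fixed real translation, this limit is $w=(\gamma_*/g)\sum_{k\ge1}d_ke^{kz}$, with
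\[
d_1=1,\qquad (k^n-k)d_k=\gamma_*\sum_{0<i<k}d_id_{k-i}\quad(k\ge2).
\]
For $k\ge2$ we have $k^n-k\ge k^n/2$. The partial sums $\Sigma_N=\sum_{k\le N}d_ke^{kx_0}$ thus obey $\Sigma_N\le e^{x_0}+2^{1-n}\gamma_*\Sigma_{N-1}^2$. Since $2^{-n}\gamma_*e^{x_0}\to0$, induction gives $\Sigma_N\le2e^{x_0}$. It follows that, for $0\le q\le n$,
\[
\sum_{k\ge2}k^qd_ke^{kx_0}\le2^{q+3-n}\gamma_*e^{2x_0}=8e_2^{(q)}(x_0),
\]
which is negligible against $Y^{(q)}(x_0)$.

The function $W_\sigma(s)=(g/\gamma_*)e^{-i\sigma}w(i\sigma+s)$ solves $W^{(n)}=\gamma W^2+W'$, with $\gamma=\gamma_*e^{i\sigma}$. Its data at $x_0$ differ negligibly from those of $e^s$. Moreover
\begin{equation}
\frac{Y'(x)}{Y^{(n)}(x)}\le\frac{(4/3)^{n-1}}g=O\big((e/3)^n\big)\qquad(x_0\le x<n).
\label{linear}
\end{equation}
Apply Lemma \ref{Lcomp} on the disc $|s-x_0|\le n$, with $M$ given by \eqref{model} and $\delta=O(e^{-cn})$. It shows that $w$ is holomorphic for $\Re z<2n/3$, and that $(W_\sigma-M)^{(k)}$ is negligible against $Y^{(k)}$. By \eqref{cross} and \eqref{others}, the hypotheses of Lemma \ref{Lcentre} hold with a margin, for $\lambda_*=1$. At the resulting points $z_0(\sigma)=i\sigma+\tau(\sigma)$, condition \eqref{small} holds strictly by \eqref{linear}. So $w$ has a starting curve with $Q=e^z$.

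By continuous dependence, the translate of $U$ also has a starting curve when $\xi$ is small. By Lemma \ref{Lglobal}, $U$ is holomorphic from the imaginary axis up to a simple periodic curve on its right, and this curve is a natural boundary. Since $U$ is odd, the same holds on the left. This completes the proof of Theorem \ref{T2}. \qed

\section{Lessons and remaining problems}

\begin{enumerate}
\item The Fuchs indices do not bound the number of arbitrary constants in a singlevalued solution. The Laurent series of \eqref{KS} has only one, the position of the pole, whereas Theorem \ref{T2}(c) provides $n$ of them.

\item These equations still lack the Painlev\'e property. The nonreal roots of \eqref{indicial} give the linearized equation a nontrivial monodromy around the pole, so some neighbouring solutions are multivalued.

\item We have not computed $n_0$, and we do not claim a closed form for the solutions of Theorem \ref{T2}. For low orders, in particular $n=3$, the present paper gives only Theorem \ref{T1}.

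\item The proof of Theorem \ref{T1} gives no explicit value of $h_0$. It would be interesting to know whether one can always take $h_0=1$.
\end{enumerate}

\end{document}
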